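\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The limit law of excited random walk against a wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the walk on the upper half of $\Z^3$ which is pushed down with
probability $p$ at each new vertex. We prove that it is recurrent for every
$p\in(0,1]$, and that its number of visits to the origin by time $t$, divided by
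$\sqrt{\log t}$, converges to a Rayleigh law with mean $\sqrt{25p/8}$. We also
find the exact exponential rate of the upper tail. This settles the open problem
and the tail conjecture of Amir, Benjamini and Kozma.
\end{abstract}
\maketitle

\section{Introduction}

Excited random walk against a wall lives on the upper half of $\Z^3$. On its
first visit to a vertex above the floor it is pushed down with probability $p$,
and otherwise it moves as a simple random walk (the definition is in section
\ref{sec:prelim}). Amir, Benjamini and Kozma \cite{ABK} introduced it as a
variant of the model of Benjamini and Wilson \cite{BW}; see \cite{KZ} for a
survey. Let $V(t)$ be the number of visits to the origin before time $t$. It is
shown in \cite{ABK} that $\E V(t)\le C\sqrt{\log t}$ and that
$V(t)/\sqrt{\log t}$ has an exponential tail. For $p=1$ that paper also proves
$\E V(t)\ge c\sqrt{\log t}$ and recurrence, by a coupling which needs the visited
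set to be downward closed. It leaves both statements open for $p<1$, and it
conjectures that the tail is square-exponential. We know of no later progress on
either question.

A balance of currents suggests the exact answer. Suppose that near the origin
the walk has visited everything up to height $h$ and nothing higher. The pushes
carry a current $p$ down each vertical edge below height $h$, and diffusion must
carry it back up. So the number of visits at height $z$, divided by the degree,
should be $p(h-z)$. The number $\ell(t)$ of horizontal steps made from the
vertical axis is then about $4\sum_z p(h-z)\approx2ph^2$, while
$V(t)\approx5ph$. But $\ell(t)$ is a local time of planar simple random walk, so
$\pi\ell(t)/\log t$ is asymptotically exponential.

We prove that this picture is correct for every $p\in(0,1]$ (theorem
\ref{thm:profile} and corollary \ref{cor:law}). In particular the walk is
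recurrent, $V(t)/\sqrt{\ell(t)}\to5\sqrt{p/2}$ almost surely, and
\[
\PP\big(V(t)>\lambda\sqrt{\log t}\big)\to\exp\Big(-\frac{2\pi\lambda^2}{25p}\Big),
\qquad
\E V(t)\sim\sqrt{\frac{25p}{8}\log t}.
\]
The conjectured bound $\PP(V(t)>\lambda\sqrt{\log t})\le Ce^{-c\lambda^2}$ holds
for all $\lambda\le\sqrt{\log t}$, from any initial configuration (theorem
\ref{thm:upper}). It cannot hold much further, since $N$ visits can be made by
oscillating on the floor, with probability $25^{-N}$. Theorem \ref{thm:tail}
gives the asymptotics of $\ln\PP(V(t)\ge N)$, with the constant, in the whole
range $\sqrt{\log t}\ll N\ll t$. This includes the crossover from
square-exponential to exponential decay at $N\asymp\log t$.

In place of the coupling we use a maximum principle. The local times, summed
along a column, approximately solve an obstacle problem. This summation is a
discrete form of Baiocchi's transformation for the dam problem \cite{B}, and
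obstacle problems play a similar role for internal aggregation \cite{LP}. The
closest recent work is the shape theorem for the walk excited towards the origin,
due to Bou-Rabee, Nguyen, Peres and Singh \cite{BNPS,N,S}. As in those papers, we
control local times by martingales built from Green functions, and we use the
fact that one push outweighs the diffusion at a vertex with few visits: lemma
\ref{lem:height} is a localized version of their crossing estimate. The truncated
Green function of section \ref{sub:green} was used to bound local times in
\cite[section 8]{BP} and \cite{N}. A difficulty particular to our model is that
the walk is not confined. It needs a time exponential in $h^2$ to build a layer
of height $h$, and spends almost all of that time far away. Our estimates are
therefore local in space and uniform in time.

\subsection{Open problems}
The error exponents in theorem \ref{thm:profile} have not been optimized. We
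expect $V(t)-5\sqrt{p\ell(t)/2}$ to have Gaussian fluctuations of order
$\ell(t)^{1/4}$, but do not prove this. It would also be interesting to treat
excitations for which the horizontal steps no longer form a simple random walk.

\section{Preliminaries}\label{sec:prelim}

Vertices of $\HH=\Z^2\times\{0,1,2,\dotsc\}$ are written $v=(x,z)$ with
$x\in\Z^2$. The origin is $o$ and the upward unit vector is $\ee$. The
\emph{floor} is $\{z=0\}$ and the \emph{axis} is $\{x=0\}$. The degree $\deg v$
is $5$ on the floor and $6$ elsewhere. Fix $p\in(0,1]$.

\begin{defn*}
Excited random walk (ERW) is the process $R(t)=(X(t),Z(t))$ on $\HH$ with
$R(0)=o$ and the following steps.
\begin{itemize}
\item From a floor vertex it moves to a uniformly chosen neighbor.
\item From a non-floor vertex visited earlier it does the same.
\item From a new non-floor vertex it makes a \emph{forced} step down with
probability $p$, and otherwise moves to a uniformly chosen neighbor.
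\end{itemize}
\end{defn*}

An ERW starting from $(w,\mathcal V)$ has $R(0)=w$ and treats the vertices of
$\mathcal V\subset\HH$ as already visited. We allow such a start in lemmas
\ref{lem:super}--\ref{lem:mean} and theorem \ref{thm:upper}. Elsewhere $w=o$ and
$\mathcal V=\emptyset$.

Let $L_t(v)=\#\{s<t:R(s)=v\}$ and $V(t)=L_t(o)$. Let $\chi_t$ be the indicator of
the set of non-floor vertices $v\notin\mathcal V$ with $L_t(v)>0$, and put
\[
u_t(v)=\frac{L_t(v)-p\chi_t(v)}{\deg v},\qquad U_t(x)=\sum_{z\ge0}u_t(x,z).
\]
All these are nondecreasing in $t$, and $0\le u_t\le L_t\le6u_t+1$. For a
function $f$ on $\HH$ let $\Delta f(v)=\sum_{v'\sim v}(f(v')-f(v))$. Let
$Df(v)=f(v-\ee)-f(v)$ off the floor and $Df=0$ on it. We write
$\ip fg=\sum_{v\in\HH}f(v)g(v)$.

The natural logarithm is $\ln$, and $\log s$ stands for $\max\{1,\ln s\}$.
Positive constants $C$ and $c$ may change from place to place. They may depend on
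$p$ and on parameters which have been declared fixed.

\subsection{Martingales}
By the definition of the walk,
\begin{equation}\label{eq:drift}
\E\big(f(R(t+1))\,\big|\,R[0,t]\big)=(f+a_t\Delta f+a_t'Df)(R(t)),
\end{equation}
where $(a_t,a'_t)$ equals $(\frac15,0)$, $(\frac16,0)$ or $(\frac{1-p}6,p)$ in
the three cases. Summing $a_s$ and $a'_s$ over the visits to $v$ before time $t$
gives $u_t(v)$ and $p\chi_t(v)$ respectively.

\begin{lem}\label{lem:super}
For every $f:\HH\to(0,\infty)$ the process
\[
M_t=\frac{f(R(t))}{f(R(0))}
\exp\big(-\ip{u_t}{\Delta f/f}-p\ip{\chi_t}{Df/f}\big)
\]
is a supermartingale. In particular $\PP(\sup_tM_t\ge e^\mu)\le e^{-\mu}$.
\end{lem}

\begin{proof}
Use (\ref{eq:drift}), the inequality $1+d\le e^d$ and the maximal inequality.
\end{proof}

\begin{lem}\label{lem:test}
Let $|\phi|\le B$ on $\HH$, let $0<\alpha\le\frac14$ and let $\mu\ge1$. With
probability at least $1-2e^{-\mu}$, for all $t$,
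\[
\big|\ip{u_t}{\Delta\phi}+p\ip{\chi_t}{D\phi}\big|
\le2\alpha\big(\ip{u_t}{|\Delta\phi|}+\ip{\chi_t}{|D\phi|}\big)+2B\mu/\alpha.
\]
\end{lem}

\begin{proof}
Apply lemma \ref{lem:super} to $f=1\pm\alpha\phi/B$. We have
$f(R(t))/f(R(0))\ge e^{-1}$, so $M_t<e^\mu$ implies
$-\ip{u_t}{\Delta f/f}-p\ip{\chi_t}{Df/f}\le2\mu$. Now use $|1/f-1|\le2\alpha$.
\end{proof}

\subsection{A mean value property}\label{sub:green}
Let $q_j$ be the distribution after $j$ steps of the walk on $\Z^3$ which starts
at $0$, stays put with probability $\frac12$ and otherwise moves to a uniform
neighbor. We use the standard estimates \cite[theorem 5.1]{HSC}: for $j\ge1$ and
$v'\sim v$,
\begin{equation}\label{eq:gauss}
q_j(v)\le Cj^{-3/2}e^{-c|v|^2/j},\qquad
|q_j(v)-q_j(v')|\le Cj^{-2}e^{-c|v|^2/j},
\end{equation}
and, for large $j$,
\begin{equation}\label{eq:gausslow}
q_j(v)\ge cj^{-3/2}\qquad\text{if }|v|\le4\sqrt j.
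\end{equation}
For an integer $r\ge1$ put $\rho_r=q_{r^2}$ and $G_r=\frac1{12}\sum_{j<r^2}q_j$,
so that $\Delta G_r=\rho_r-\one_0$ on $\Z^3$. Let $(x,z)^*=(x,-1-z)$. The
Laplacians of $\HH$ and $\Z^3$ agree on functions invariant under this
reflection. For $v,w\in\HH$ define
\[
g_{v,r}(w)=G_r(w-v)+G_r(w-v^*),\qquad
\rho_{v,r}(w)=\rho_r(w-v)+\rho_r(w-v^*).
\]
These functions vanish when $|w-v|>r^2$. They satisfy
\begin{equation}\label{eq:g}
\Delta g_{v,r}=\rho_{v,r}-\one_v,\qquad
0\le g_{v,r}(w)\le\frac C{1+|w-v|},\qquad
\sum_w|Dg_{v,r}(w)|\le Cr,
\end{equation}
where the two bounds come from summing (\ref{eq:gauss}). As $r\to\infty$, the
function $g_{o,r}$ increases to the solution of $\Delta g=-\one_o$ which vanishes
at infinity. Hence $5g_{o,r}(o)\to\Gamma$, where $\Gamma\approx1.694$ is the
expected number of visits to $o$, counting time $0$, of simple random walk on
$\HH$ started at $o$.

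We extend $u_t$ to $\Z^3$ by $u_t(v^*)=u_t(v)$. Then
$\ip{u_t}{\rho_{v,r}}=\rho_r*u_t(v)$. Bounding $\rho_r$ by its maximum on each
column, we get from (\ref{eq:gauss}) that
\begin{equation}\label{eq:avg}
\rho_r*u_t(x,z)\le C\overline U/r,
\end{equation}
where $\overline U$ is a convex combination, with deterministic weights, of the
$U_t(x')$ with $|x'-x|\le r^2$.

\begin{lem}\label{lem:mean}
Let $S\subset\HH$ be finite, $r\ge1$ an integer, $0<\alpha\le\frac14$ and
$\mu\ge1$. With probability at least $1-2e^{-\mu}$, for all $t$,
\[
\Big|\sum_{v\in S}(u_t-\rho_r*u_t)(v)\Big|
\le2\alpha\sum_{v\in S}(u_t+\rho_r*u_t)(v)+Cr|S|+C|S|^{2/3}\mu/\alpha.
\]
\end{lem}

\begin{proof}
Apply lemma \ref{lem:test} to $\phi=\sum_{v\in S}g_{v,r}$. By (\ref{eq:g}) we
have $|\phi|\le C|S|^{2/3}$ and $\sum|D\phi|\le Cr|S|$.
\end{proof}

\subsection{The planar projection}\label{sub:planar}
Given the past, the step at time $t$ goes in each horizontal direction with
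probability $a_t$. So the horizontal steps form a simple random walk on $\Z^2$.
The forced steps cannot outnumber the upward ones, and an unforced step is
horizontal with probability at least $\frac23$. Therefore
\begin{equation}\label{eq:horiz}
\PP(\text{fewer than $t/4$ of the first $t$ steps are horizontal})\le Ce^{-ct}.
\end{equation}
Let $\ell(t)=\#\{s<t:X(s)=0\ne X(s+1)\}$, and define
\[
T_n=\min\{t:\ell(t)=n\},\qquad\sigma_K=\min\{t:|X(t)|\ge K\}.
\]
Every $T_n$ is almost surely finite, because the planar walk is recurrent.

For $K\ge2$ let $F_K(x)$ be the probability that planar simple random walk from
$x$ hits $0$ before leaving the disc $\{|x|<K\}$. Let $\gamma_K$ be the
probability that, started at $0$, it leaves the disc before returning. We regard
$F_K$ as a function on $\HH$. Then $DF_K=0$, and
$\Delta F_K=-4\gamma_K\one_{\{x=0\}}$ for $|x|<K$. The asymptotics
$\frac2\pi\ln|x|+O(1)$ of the potential kernel give (see
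\cite[chapters 4 and 6]{LL})
\begin{equation}\label{eq:planar}
\gamma_K\sim\frac\pi{2\log K},\qquad1-F_K(x)\le\frac{C\log|x|}{\log K}.
\end{equation}
They also show that the planar walk from $0$ hits $x$ before returning with
probability at least $c/\log|x|$. We set $F_\infty=1$, $\gamma_\infty=0$ and
$\sigma_\infty=\infty$. The next lemma is classical for the planar walk
\cite{ET}.

\begin{lem}\label{lem:clock}
We have $\PP(T_n<\sigma_K)=(1-\gamma_K)^{n-1}$. For fixed $0<\eta<\frac12$ and
$K_\pm=t^{1/2\pm\eta}$,
\begin{equation}\label{eq:exit}
\PP(\sigma_{K_-}>t)+\PP(\sigma_{K_+}\le t)\le C\exp(-ct^{2\eta}).
\end{equation}
If $t\to\infty$ and $c\log t\le n\le\log^3t$, then
$\ln\PP(\ell(t)\ge n)\sim-\pi n/\log t$.
\end{lem}

\begin{proof}
The first event says that $n-1$ independent planar excursions stay in the disc.
In each $\lceil K^2\rceil$ steps the planar walk leaves the disc of radius $K$
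with probability at least $c$. This and (\ref{eq:horiz}) bound the first term of
(\ref{eq:exit}), and Azuma's inequality bounds the second. Up to the error
(\ref{eq:exit}), the probability $\PP(T_n\le t)$ lies between the two numbers
$\PP(T_n<\sigma_{K_\pm})$. Use (\ref{eq:planar}) and let $\eta\to0$.
\end{proof}

\section{Upper bound on the tail}\label{sec:upper}

The mean value property already gives the conjectured upper bound.

\begin{thm}\label{thm:upper}
For an ERW starting from any $(w,\mathcal V)$, and all $v\in\HH$, $t\ge1$ and
$\lambda>0$,
\[
\PP\big(L_t(v)\ge\lambda\sqrt{\log t}\big)
\le C\exp\big(-c\min\{\lambda^2,\lambda\sqrt{\log t}\}\big).
\]
The constants are universal.
\end{thm}

\begin{proof}
Let $K=2t+1$. We first show that $\E\exp(2\gamma_KU_t(x'))\le2$ for every
$x'\in\Z^2$. If $|X(0)-x'|>t$ then $U_t(x')=0$. Otherwise $|X(s)-x'|<K$ for all
$s\le t$, and the bound follows from $\E M_t\le1$ for $f=1+F_K(\cdot-x')$. By
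Jensen's inequality the same bound holds for the convex combination $\overline U$
of (\ref{eq:avg}).

Let $N=\lambda\sqrt{\log t}$, which we may assume is large. Apply lemma
\ref{lem:mean} with $S=\{v\}$, $\alpha=\frac14$ and $r=\mu=\lceil\eta N\rceil$.
Outside an event of probability $2e^{-\eta N}$ we get
\[
L_t(v)\le18\rho_r*u_t(v)+Cr\le C\overline U/r+Cr.
\]
Fix $\eta$ so small that the last term is at most $N/2$. Then $L_t(v)\ge N$
forces $\overline U\ge cN^2$, which has probability at most
$2\exp(-cN^2/\log t)$.
\end{proof}

\section{The profile and proof of recurrence}\label{sec:profile}

This section proves our main result.

\begin{thm}\label{thm:profile}
Let $p\in(0,1]$ and $h=h(t)=\sqrt{\ell(t)/(2p)}$. Almost surely, for all large
$t$ and all $v=(x,z)\in\HH$ with $|x|\le h^7$,
\[
\big|L_t(v)-p\deg(v)\,(h-z)_+\big|\le Ch^{0.98},
\]
and $L_t(v)=0$ if $z\ge h+h^{0.99}$. In particular ERW visits every vertex
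infinitely often, and $V(t)/\sqrt{\ell(t)}\to5\sqrt{p/2}$ almost surely.
\end{thm}

We work at time $T_n$, for a large $n$, and write $L,u,U,\chi$ for the values at
that time. From now on
\[
h=\sqrt{n/(2p)},\qquad m=n/4=ph^2/2,
\]
and we use the scales
\[
r=\lceil h^{0.93}\rceil,\quad y=h^{0.94},\quad\bar r=\lceil h^{0.98}\rceil,
\quad\Lambda=h^{1.01},\quad H=h^{1.02}.
\]
An event has \emph{overwhelming probability} if its complement has probability at
most $Ce^{-c\Lambda}$. Such errors are smaller than any exponential in $h$, which
will matter in section \ref{sec:tail}. Note that we may apply the lemmas above
with $\mu=\Lambda$ to polynomially many (in $h$) test functions at once.

\subsection{Sketch of the argument}
Let $W(x,z)=\sum_{0\le j<z}u(x,j)$. Take $\phi$ in lemma \ref{lem:test} to be the
indicator of the lowest $z$ vertices of a column, and ignore the error. We get
$\Delta W=-p\chi$. So $\Delta W\ge-p$ everywhere, with equality wherever $W$ is
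strictly increasing in $z$. Moreover $W$ vanishes on the floor, is at most about
$m$, and is close to $m$ high up. These conditions identify $W$ with
\[
\Phi(z)=\tfrac p2\big(h^2-(h-z)_+^2\big).
\]
The point is that a barrier which is strictly increasing in $z$ can touch $W$
from below only at a visited vertex. This is why the visited set need not be
downward closed.

To make the error small we average $W$ over boxes of size $r$. We then have to
know that a box with a large average local time is almost entirely visited
(section \ref{sub:columns}). The condition high up is proved in section
\ref{sub:heights}, and the barriers appear in section \ref{sub:compare}.

\subsection{Columns and holes}\label{sub:columns}
Call $v\in\HH$ a \emph{hole} if $L(v)=0$ and $\rho_r*u(v)\ge r\log h$.

\begin{lem}\label{lem:crude}
With overwhelming probability the following hold.
\begin{enumerate}
\item[(i)] $|U(x)-m|\le h^{1.6}\log^2|x|$ for all $x\in\Z^2$.
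\item[(ii)] $L(v)\le C\Lambda$ for $|v|\le h^{11}$, and $L(v)\le|v|^{1/4}$ for
$|v|\ge h^9$.
\item[(iii)] There are at most $\sqrt h$ holes $v$ with $|v|\le h^{11}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A step is horizontal with conditional probability $4a_t$, so
\[
\exp\big(\theta\ell(t)-4(e^\theta-1)U_t(0)\big)
\]
is a supermartingale. With overwhelming probability it stays below $e^\Lambda$
for both values $\theta=\pm h^{-1/2}$. At time $T_n$ this gives
$|U(0)-m|\le Ch^{1.51}$.

For $x\ne0$ let $\phi(x',z')$ be the probability that the planar walk from $x'$
hits $x$ before $0$. Then $D\phi=0$. The function $\Delta\phi$ equals some
$\kappa\ge c/\log|x|$ on the axis, equals $-\kappa$ on the column of $x$ by
symmetry, and vanishes elsewhere. Lemma \ref{lem:test}, with $\alpha=h^{-1/2}$
and $\mu=\Lambda+3\log|x|$, gives
\[
|U(x)-U(0)|\le2h^{-1/2}(U(x)+U(0))+Ch^{1.51}\log^2|x|.
\]
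The failure probabilities sum over $x$ to at most $Ce^{-\Lambda}$, and (i)
follows.

(ii) Apply lemma \ref{lem:mean} with $S=\{v\}$, radius $\lceil h\rceil$,
$\alpha=\frac14$ and $\mu=\Lambda$. By (\ref{eq:avg}) and (i) we get
$u(v)\le Cm/h+C\Lambda\le C\Lambda$ for all $|v|\le h^{11}$. For $|v|\ge h^9$,
part (i) gives $L(v)\le Ch^2\log^2|v|\le|v|^{1/4}$.

(iii) Let $k=\lceil\sqrt h\rceil$. The ball of radius $h^{11}$ has at most
$h^{34k}\le e^{\Lambda/2}$ subsets $S$ of size $k$. So lemma \ref{lem:mean}, with
radius $r$, $\alpha=\frac14$ and $\mu=\Lambda$, holds for all of them with
overwhelming probability. If $S$ consisted of holes we would get
$r\log h\le Cr+C\Lambda k^{-1/3}\le Cr$, which is false for large $h$.
\end{proof}

\subsection{Heights}\label{sub:heights}

\begin{lem}\label{lem:height}
Let $w=(x_0,z_0)\in\HH$, let $\mu\ge1$ and let $J$ be larger than a constant. Put
$\xi(v)=(1+|v-w|^2/J^2)^{1/2}$. With probability at least $1-e^{-\mu}$ the
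following is true for every $t$. If
\begin{equation}\label{eq:hyp}
L_t(v)\le J^{0.999}\xi(v)^{1/4}\qquad\text{for all $v$ with }z\ge z_0,
\end{equation}
then the set $\{v:L_t(v)>0,\ |x-x_0|\le3J,\ z\ge z_0+J/2\}$ has at most
$CJ\mu^{4/3}$ elements, all of height at most $z_0+CJ\mu^{4/3}$.
\end{lem}

\begin{proof}
Write $j=(z-z_0)_+$ and $\zeta=j/J$, so that $\zeta\le\xi$. Let $k=4000$ and
\[
\Theta=\zeta^{k+3/4}\xi^{-k},\qquad
\omega=\Theta/j=J^{-1}\zeta^{k-1/4}\xi^{-k}\le J^{-1}\xi^{-1/4},
\]
with $\omega=0$ when $j=0$. We shall apply lemma \ref{lem:super} to $f=e^\Theta$.

Let $v$ have $j\ge1$. As a function of real variables, $\Theta$ satisfies
$\partial_z\ln\Theta\ge3/(4j)$. Hence
\[
\Theta(v-\ee)\le(1-1/j)^{3/4}\Theta(v)\le\Theta(v)-\tfrac34\omega(v).
\]
Since $\zeta\le\xi$, the derivatives of $\Theta$ of order $i=1,2$ are bounded by
$CJ^{-i}\zeta^{k+3/4-i}\xi^{-k}$. Within distance $1$ of $v$ this is at most
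$C\Theta(v)/j^i$. So at $v$ we have
\[
\Delta f/f\le C\omega/j+C\omega^2,\qquad Df/f\le-\omega/2.
\]

Assume (\ref{eq:hyp}). We claim that at every vertex
\begin{equation}\label{eq:vertex}
u_t\,\Delta f/f+p\chi_t\,Df/f\le-\tfrac p4\chi_t\omega+CJ^{-4}\xi^{-4}.
\end{equation}
The left side vanishes at unvisited vertices and below level $z_0$. On level
$z_0$ we have $Df=0$ and $\Delta f/f\le CJ^{-k}\xi^{-k}$, which suffices. At a
visited vertex with $j\ge1$ we have $\chi_t=1$, and the left side is at most
\[
\omega\,(CL_t/j+CL_t\omega-p/2).
\]
Here $CL_t\omega\le CJ^{-0.001}\le p/8$. If also $CL_t/j\le p/8$ then
(\ref{eq:vertex}) holds. If not, then (\ref{eq:hyp}) gives
$\zeta\le CJ^{-0.001}\xi^{1/4}$, so that
\[
L_t\omega/j=L_tJ^{-2}\zeta^{k-5/4}\xi^{-k}\le CJ^{-4}\xi^{-4}.
\]
This proves (\ref{eq:vertex}).

The last term of (\ref{eq:vertex}) sums over all vertices to at most $C/J\le1$.
Also $f(o)=1$, and (\ref{eq:hyp}) holds at all times $s\le t$. So on the event
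$\sup_sM_s<e^\mu$,
\[
\Theta(R(s))+\tfrac p4\ip{\chi_s}\omega\le2\mu\qquad\text{for all }s\le t.
\]
On the set in the statement $\xi\le C\zeta$, and therefore
$\Theta\ge c\zeta^{3/4}$. Its elements thus satisfy $\zeta\le C\mu^{4/3}$, which
is the bound on their height. They then satisfy
$\omega\ge cJ^{-1}\zeta^{-1/4}\ge cJ^{-1}\mu^{-1/3}$, which bounds their number.
\end{proof}

Apply the lemma with $J=H$, $\mu=\Lambda$, $z_0=0$ and each $|x_0|\le h^{10}$.
Condition (\ref{eq:hyp}) follows from lemma \ref{lem:crude}(ii), because
$C\Lambda\le H^{0.999}$ and because $|v|^{1/4}\le J^{0.999}\xi(v)^{1/4}$ whenever
$|v|\ge2|w|$. The vertices counted by the lemma have $|v|\le h^{11}$, so each was
visited at most $C\Lambda$ times. With overwhelming probability, then,
\begin{equation}\label{eq:mass}
\sum_{|x-x_0|\le3H}\ \sum_{z\ge H/2}u(x,z)\le CH\Lambda^{7/3}\le h^{3.4}
\qquad\text{for all }|x_0|\le h^{10}.
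\end{equation}

\subsection{The comparison argument}\label{sub:compare}
Extend $W$ and $\Phi$ to odd functions of $z\in\Z$. Then $W(v+\ee)-W(v)=u(v)$ on
all of $\Z^3$. Let $\nu_1$ be the probability measure on $\Z$ proportional to
$(r^2-i^2)_+^2$. Its differences of order $0,1,2$ are $O(r^{-1})$, $O(r^{-2})$
and $O(r^{-3})$. Let $\nu$ be the product of three copies of $\nu_1$, and let
$\hW=\nu*W$. This function is odd and nondecreasing in $z$.

\begin{lem}\label{lem:equation}
With overwhelming probability, every $v=(x,z)$ with $|v|\le2h^{10}$ and $z>r$
satisfies $\Delta\hW(v)\ge-p-h^{-1/3}$, and also
\[
\Delta\hW(v)\le-p+h^{-1/3}\qquad\text{if }\hW(v+\ee)-\hW(v)\ge y.
\]
\end{lem}

\begin{proof}
For $z\ge r$ let $\phi_v(x',z')=\sum_{j>z'}\nu(x-x',z-j)$. Then
$\ip u{\phi_v}=\hW(v)$. The value $\phi_v(w)$ depends only on $v-w$, and
$\phi_v(x',-1)=\phi_v(x',0)$. So for $z>r$,
\[
\ip u{\Delta\phi_v}=\Delta\hW(v),\qquad
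\ip\chi{D\phi_v}=\ip\chi{|D\phi_v|}=\nu*\chi(v)\in[0,1].
\]
We have $|\phi_v|\le Cr^{-2}$ and $|\Delta\phi_v|\le Cr^{-4}$, and both functions
are supported on $Cr^2$ columns. By lemma \ref{lem:crude}(i),
$\ip u{|\Delta\phi_v|}\le Cm/r^2\le Ch^{0.14}$. Lemma \ref{lem:test}, with
$\alpha=h^{-1/2}$ and $\mu=\Lambda$, now gives
\begin{equation}\label{eq:poisson}
|\Delta\hW(v)+p\,\nu*\chi(v)|\le Ch^{-0.35}
\end{equation}
for all the relevant $v$, with overwhelming probability. The first claim follows.

The condition in the second claim says that $\nu*u(v)\ge y$. The support of
$\nu(v-\cdot)$ is a box above the floor, of diameter less than $4r$. By
(\ref{eq:gausslow}), each $v'$ in this box satisfies
\[
\rho_r*u(v')\ge c\,\nu*u(v)\ge cy\ge r\log h.
\]
So every unvisited vertex of the box is a hole. Lemma \ref{lem:crude}(iii) gives
$\nu*\chi(v)\ge1-C\sqrt h/r^3$, and we conclude by (\ref{eq:poisson}).
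\end{proof}

\begin{lem}\label{lem:compare}
With overwhelming probability, $|\hW(x_0,z)-\Phi(z)|\le Ch^{1.96}$ for all
$|x_0|\le h^{10}$ and all $z\in\Z$.
\end{lem}

\begin{proof}
Assume (\ref{eq:mass}) and the conclusions of lemmas \ref{lem:crude} and
\ref{lem:equation}. The rest of the proof is deterministic. For
$|x-x_0|\le H+1$ we have
\begin{equation}\label{eq:boundary}
\begin{aligned}
0\le\hW(x,z)&\le m+h^{1.7}&&\text{for }z\ge0,\\
\hW(x,z)&\le C\Lambda r\le Ch^{1.94}&&\text{for }0\le z\le r,\\
\hW(x,z)&\ge m-h^{1.7}-Cr^{-2}h^{3.4}\ge m-2h^{1.7}&&\text{for }z\ge H.
\end{aligned}
\end{equation}
The first line follows from lemma \ref{lem:crude}(i), the second from lemma
\ref{lem:crude}(ii), and the third from lemma \ref{lem:crude}(i) and
(\ref{eq:mass}). Let $\epsilon=h^2/H^2=h^{-0.04}$ and $Q(x)=m|x-x_0|^2/H^2$, so
that $\Delta Q=2p\epsilon$. Note that $\Delta\Phi\ge-p$ for $z\ge1$, with
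equality for $1\le z\le h-1$.

For the lower bound use the barrier
\[
B^-=(1-3\epsilon)\Phi(z)+yz-Q(x),\qquad\Delta B^-\ge-p+p\epsilon.
\]
Consider the minimum of $\hW-B^-$ over the set $\{|x-x_0|<H,\ r<z<H\}$ together
with its outer boundary. Suppose it is attained at a point $v$ of the set itself.
Then $\Delta\hW(v)\ge\Delta B^-(v)\ge-p+p\epsilon$ and
\[
\hW(v+\ee)-\hW(v)\ge B^-(v+\ee)-B^-(v)\ge y.
\]
This contradicts lemma \ref{lem:equation}, so the minimum is attained on the
boundary. On the bottom $B^-\le Chr$. On the side $Q\ge m$, so
$B^-\le yH=h^{1.96}$. On the top $B^-\le m+2h^{1.96}$. By (\ref{eq:boundary}) the
minimum is at least $-Ch^{1.96}$. Taking $x=x_0$ gives
$\hW(x_0,z)\ge\Phi(z)-Ch^{1.96}$ for $r<z<H$.

For the upper bound use $B^+=(1+3\epsilon)\Phi(z)+Q(x)$ on the set
$\{|x-x_0|<H,\ r<z<h-1\}$. There $\Delta B^+=-p-p\epsilon<\Delta\hW$, so the
maximum of $\hW-B^+$ is attained on the outer boundary. We have $B^+\ge0$ on the
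bottom, and $B^+\ge m-1$ on the side and the top. By (\ref{eq:boundary}) the
maximum is at most $Ch^{1.96}$. Hence $\hW(x_0,z)\le\Phi(z)+Ch^{1.96}$ for
$r<z<h-1$.

For the remaining $z\ge0$ both bounds follow directly from (\ref{eq:boundary}).
For $z<0$ they follow by oddness.
\end{proof}

\begin{lem}\label{lem:average}
With overwhelming probability,
$|\rho_{\bar r}*u(x,z)-p(h-z)_+|\le Ch^{0.98}$ for all $(x,z)\in\HH$ with
$|x|\le h^9$.
\end{lem}

\begin{proof}
Write $\rho=\rho_{\bar r}$, which is supported within distance $h^2$ of $0$. Let
$\partial$ be the forward difference in $z$. By (\ref{eq:gauss}),
$\sum|\partial\rho|\le C/\bar r$. So lemma \ref{lem:compare} gives
\[
\rho*\nu*u=(\partial\rho)*\hW=\rho*\partial\Phi+O(h^{1.96}/\bar r).
\]
Since $\partial\Phi(z)=p(h-|z|)_++O(1)$, the right side equals
$p(h-z)_++O(h^{0.98})$ for $z\ge0$. It remains to remove $\nu$. By
(\ref{eq:gauss}) again,
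\[
|\rho*\nu-\rho|(x',z')\le Cr\bar r^{-4}\exp(-c|x'|^2/\bar r^2).
\]
Summing column by column and using lemma \ref{lem:crude}(i), we get
$|\rho*\nu*u-\rho*u|\le Crm/\bar r^2\le Ch^{0.97}$.
\end{proof}

\subsection{Proof of theorem \ref{thm:profile}}
Apply lemma \ref{lem:mean} to each $S=\{v\}$ with $|v|\le h^9$, with radius
$\bar r$, $\alpha=h^{-0.02}$ and $\mu=\sqrt h$. Together with lemma
\ref{lem:average} it shows that, outside an event of probability
$C\exp(-c\sqrt h)$,
\begin{equation}\label{eq:pointwise}
|L(v)-p\deg(v)(h-z)_+|\le Ch^{0.98}\qquad\text{for all }|v|\le h^9.
\end{equation}
Next apply lemma \ref{lem:height} with $z_0=\lceil h\rceil$, $J=h^{0.985}$,
$\mu=h^{0.003}$ and each $|x_0|\le h^8$. Condition (\ref{eq:hyp}) follows from
(\ref{eq:pointwise}) for $|v|\le h^9$, and from lemma \ref{lem:crude}(ii) for the
other $v$. We get $L(x,z)=0$ whenever $|x|\le h^8$ and $z\ge h+Ch^{0.989}$.

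The total failure probability is at most $C\exp(-ch^{0.003})$, which is summable
in $n$. So almost surely both conclusions hold at $T_n$ for all large $n$. For
$T_n\le t<T_{n+1}$ we have $\ell(t)=n$ and $L_{T_n}\le L_t\le L_{T_{n+1}}$, and
the values of $h$ for $n$ and $n+1$ differ by $o(1)$. Since $\ell(t)\to\infty$,
the theorem follows.\qed

\begin{cor}\label{cor:law}
Let $\beta=25p/(2\pi)$. For every $\lambda>0$,
\[
\lim_{t\to\infty}\PP\big(V(t)>\lambda\sqrt{\log t}\big)=e^{-\lambda^2/\beta}.
\]
All moments of $V(t)/\sqrt{\log t}$ converge to those of the limit. In particular
$\E V(t)\sim\sqrt{(25p/8)\log t}$.
\end{cor}

\begin{proof}
By theorem \ref{thm:profile}, $V(t)^2/\ell(t)\to\pi\beta$ almost surely. By lemma
\ref{lem:clock}, $\pi\ell(t)/\log t$ converges in law to an exponential variable
of mean $1$. Theorem \ref{thm:upper} makes every power of $V(t)/\sqrt{\log t}$
uniformly integrable. The mean of the limit is $\frac12\sqrt{\pi\beta}$.
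\end{proof}

\section{The exact tail}\label{sec:tail}

Recall the constant $\Gamma$ from section \ref{sub:green}, and put
$\theta_c=-\ln(1-1/\Gamma)$. For $\theta<\theta_c$ and $a\ge0$ define
\[
\psi(\theta)=\frac{1-e^{-\theta}}{1-\Gamma(1-e^{-\theta})},\qquad
I(a)=\sup_{0\le\theta<\theta_c}\Big(\theta a-\frac\beta4\psi(\theta)^2\Big).
\]
The function $\psi$ is increasing and convex, with $\psi(0)=0$ and $\psi'(0)=1$,
and it tends to infinity at $\theta_c$. Hence $I$ is continuous,
$I(a)\sim a^2/\beta$ as $a\to0$, and $I(a)\sim\theta_ca$ as $a\to\infty$.

\begin{thm}\label{thm:tail}
Let $N=N(t)$ be integers with $N/\sqrt{\log t}\to\infty$ and $N/t\to0$. Then
\[
-\ln\PP(V(t)\ge N)\sim I(N/\log t)\,\log t.
\]
In particular the left side is asymptotic to $2\pi N^2/(25p\log t)$ if
$N/\log t\to0$, and to $\theta_cN$ if $N/\log t\to\infty$.
\end{thm}

The walk can make $V(t)$ large by returning to the axis unusually often, or by
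spending an unusual share of those returns at $o$. The following lemma measures
the two costs together.

\subsection{Exponential moments}
We keep the notation of section \ref{sec:profile}. Let $b_n=5ph$, so that
$b_n^2=\pi\beta n$. Let $\GG_n$ be the event that the conclusions of lemmas
\ref{lem:crude} and \ref{lem:average} hold. Thus
$\PP(\GG_n^c)\le C\exp(-ch^{1.01})$.

\begin{lem}\label{lem:laplace}
Fix $\theta<\theta_c$ and $c_0>0$. As $n\to\infty$, uniformly in
$K\in[e^{c_0h},\infty]$,
\[
\E\big(e^{\theta V(T_n)};\ \GG_n\cap\{T_n<\sigma_K\}\big)
\le\exp\big(b_n\psi(\theta)-\gamma_Kn+o(h)\big).
\]
If $\theta>0$ then equality holds.
\end{lem}

\begin{proof}
Write $g=g_{o,\bar r}$, $\rho=\rho_{o,\bar r}$ and $\gamma=\gamma_K\le C/h$. Let
$f=F_K+\alpha g$, with $\alpha$ chosen so that
$\Delta f(o)=5(e^{-\theta}-1)f(o)$. Explicitly,
\[
\alpha=\frac{5(1-e^{-\theta})-4\gamma}{1-\rho(o)-5g(o)(1-e^{-\theta})}
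=5\psi(\theta)+o(1).
\]
The cylinder $\mathcal C=\{|x|\le h^2\}$ contains the supports of $g$, $Dg$ and
$\rho$, together with their neighbors. On it $F_K=1-o(1)$, by (\ref{eq:planar}).
The maximum principle gives $0\le g\le g(o)$, and $1+\Gamma\psi(\theta)>0$. So
$c\le f\le C$ on $\mathcal C$. Outside $\mathcal C$ we have $f=F_K$.

Let $d_s$ be the value of $(a_s\Delta f+a'_sDf)/f$ at $R(s)$. By
(\ref{eq:drift}),
\[
Y_t=\frac{f(R(t))}{f(o)}\prod_{s<t}(1+d_s)^{-1},
\]
stopped at $\sigma_K$, is a nonnegative martingale, and it vanishes at
$\sigma_K$. When $R(s)=o$ we have $1+d_s=e^{-\theta}$. At other vertices
\[
d_s=\frac{a_s(\alpha\rho-4\gamma\one_{\{x=0\}})}f+\frac{a'_s\alpha Dg}f.
\]
The first term is $O(1/h)$. If $d_s\ne0$ then $1+d_s$ is an average of ratios of
values of $f$ on $\mathcal C$, so it lies between two positive constants. Using
(\ref{eq:g}) for the second term, we get for $t\le\sigma_K$
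\begin{equation}\label{eq:logs}
\sum_{s<t}\ln(1+d_s)=-\theta V(t)
+\sum_{v\ne o}u_t\,\frac{\alpha\rho-4\gamma\one_{\{x=0\}}}f\,(1+O(1/h))+O(\bar r).
\end{equation}

Take $t=T_n$ and work on $\GG_n\cap\{T_n<\sigma_K\}$. There
$\ip u\rho=ph+o(h)$ and $4\gamma U(0)=\gamma n+o(h)$, and both are $O(h)$. By
lemma \ref{lem:crude}(ii), the vertices with $|v|<h^{1/4}$ contribute at most
$C\Lambda(h^{3/4}\bar r^{-3}+h^{1/4}\gamma)=o(h)$ to these two quantities and to
the sum in (\ref{eq:logs}). On the rest of $\mathcal C$ we have $f=1+o(1)$.
Finally $R(T_n)\in\mathcal C$. Therefore
\begin{equation}\label{eq:Y}
Y_{T_n}=\exp\big(\theta V(T_n)-b_n\psi(\theta)+\gamma n+o(h)\big),
\end{equation}
with a deterministic bound on the $o(h)$. The inequality in the lemma follows
from $\E Y_{T_n\wedge\sigma_K}\le1$.

Now let $\theta>0$, so that $\alpha>0$. Then (\ref{eq:logs}) gives, for every
path,
\[
Y_t\le\exp\big(\theta V(t)+C\gamma U_t(0)+C\bar r\big).
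\]
Let $A$ be a large constant. Let $\tau$ be the first time at which $V(t)\ge Ah$
or $U_t(0)\ge2m$, and let $\tau'=\min\{T_n,\sigma_K,\tau\}$. Up to time $\tau'$
the martingale is bounded by $e^{\theta Ah+Ch}$, with $C$ independent of $A$. In
particular $\E Y_{\tau'}=1$.

The event $\GG_n^c$ contributes $o(1)$ to this expectation. On
$\GG_n\cap\{\tau\le T_n\}$ we must have $V(T_n)\ge Ah$. Fix
$\theta'\in(\theta,\theta_c)$. The inequality already proved, with $K=\infty$,
bounds the probability of that event by $e^{-\theta'Ah+Ch}$. So for $A$ large it
also contributes $o(1)$. Since $Y_{\sigma_K}=0$, we are left with
\[
\E\big(Y_{T_n};\ \GG_n\cap\{T_n<\sigma_K\}\big)\ge1-o(1).
\]
With (\ref{eq:Y}) this proves equality.
\end{proof}

Take $K=\infty$ and small $\theta$ of either sign. By Chernoff's bound, for fixed
$\eta>0$ and large $n$,
\begin{equation}\label{eq:conc}
\PP\big(|V(T_n)-b_n|\ge\eta b_n\big)\le e^{-cb_n}.
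\end{equation}

\subsection{Proof of theorem \ref{thm:tail}}
Passing to subsequences, we may assume that $N/\log t\to a\in[0,\infty]$. Fix a
small $\eta>0$. For every $n$,
\begin{equation}\label{eq:sandwich}
\begin{aligned}
\PP(V(t)\ge N)&\le\PP(\ell(t)\ge n)+\PP(V(T_n)\ge N),\\
\PP(V(t)\ge N)&\ge\PP(\ell(t)\ge n)-\PP(V(T_n)<N).
\end{aligned}
\end{equation}
Every $n$ used below has $h$ of order $N$, so $\PP(\GG_n^c)$ is negligible.

\medskip\noindent\emph{The case $a=0$.}
Use (\ref{eq:sandwich}) with $b_n\sim(1-\eta)N$ in the first line and
$b_n\sim(1+\eta)N$ in the second. By lemma \ref{lem:clock},
\[
-\ln\PP(\ell(t)\ge n)\sim\frac{(1\mp\eta)^2N^2}{\beta\log t}=o(N).
\]
The other terms are at most $e^{-cN}$, by (\ref{eq:conc}). Let $\eta\to0$.

\medskip\noindent\emph{The case $a=\infty$.}
Take $b_n\sim\eta N$. Then
$\PP(\ell(t)\ge n)\le\PP(T_n<\sigma_{t+1})\le\exp(-cN^2/\log t)$, which is
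negligible. For fixed $0<\theta<\theta_c$, lemma \ref{lem:laplace} gives
\[
\PP(V(T_n)\ge N)\le\exp\big(-\theta N+\eta\psi(\theta)N+o(N)\big).
\]
Letting $\eta\to0$ and then $\theta\to\theta_c$ proves the upper bound.

For the lower bound fix $j$. There is a path of positive probability which visits
every vertex within distance $j$ of $o$ and ends at $o$. Indeed, climb the
columns one at a time, stepping down once after each new vertex. After such a
path, ERW moves as a simple random walk while it is within distance $j$ of $o$.
Let $P_j$ be the probability that simple random walk on $\HH$ returns to $o$
within $j$ steps. Since $N=o(t)$, we get $\PP(V(t)\ge N)\ge cP_j^N$ for large
$t$. As $j\to\infty$, $P_j\to1-1/\Gamma=e^{-\theta_c}$.

\medskip\noindent\emph{The case $0<a<\infty$, upper bound.}
Fix $0<\theta<\theta_c$ and let $K=t^{1/2+\eta}$. By (\ref{eq:exit}) we may
assume that $\sigma_K>t$. Suppose the $N$-th visit to $o$ occurs at a time $s<t$,
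and let $n=\ell(s)+1$. The walk stays on the axis during $[s,T_n)$, so
\begin{equation}\label{eq:event}
V(T_n)\ge N\quad\text{and}\quad T_n<\sigma_K.
\end{equation}
Choose $n_0$ and $n_1$ with $b_{n_0}\sim\eta\log t$ and
$b_{n_1}\sim\eta^{-1}\log t$. If $n\le n_0$ then $V(T_{n_0})\ge N$. By lemma
\ref{lem:laplace} with $K=\infty$, this has probability at most
$t^{-\theta a+\eta\psi(\theta)+o(1)}$. If $n\ge n_1$ then $T_{n_1}<\sigma_K$. By
lemma \ref{lem:clock}, this has probability at most $t^{-1/(2\beta\eta^2)}$.
There remain $O(\log^2t)$ values of $n$. For each of them, lemma
\ref{lem:laplace} and (\ref{eq:planar}) bound the probability of
(\ref{eq:event}) by
\[
\exp\Big(-\theta N+b_n\psi(\theta)-\frac{b_n^2}{(1+2\eta)\beta\log t}
+o(\log t)\Big)
\le t^{-\theta a+(1+2\eta)\beta\psi(\theta)^2/4+o(1)}.
\]
Let $\eta\to0$ and optimize over $\theta$. We get
$\PP(V(t)\ge N)\le t^{-I(a)+o(1)}$.

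\medskip\noindent\emph{The case $0<a<\infty$, lower bound.}
Fix $a'>a$, and let $\theta\in(0,\theta_c)$ solve
$\frac\beta2\psi(\theta)\psi'(\theta)=a'$. Then
$I(a')=\theta a'-\frac\beta4\psi(\theta)^2$. Take $K=t^{1/2-\eta}$, and choose
$n$ with $b_n\sim\frac\beta2\psi(\theta)\log t$. Let $\mathbb Q$ be the
probability measure whose density is proportional to $e^{\theta V(T_n)}$ on
$\GG_n\cap\{T_n<\sigma_K\}$ and is zero elsewhere. By lemma \ref{lem:laplace},
for fixed small $\delta$ of either sign,
\[
\E_{\mathbb Q}\,e^{\delta V(T_n)}
=\exp\big(b_n(\psi(\theta+\delta)-\psi(\theta))+o(h)\big).
\]
By Chernoff's bound, $V(T_n)/b_n\to\psi'(\theta)$ in $\mathbb Q$-probability.
Equivalently, $V(T_n)/\log t\to a'$ in $\mathbb Q$-probability. Undoing the
change of measure, and using lemma \ref{lem:laplace} for the normalizing
constant, we see that (\ref{eq:event}) has probability at least
\[
\exp\big(-\theta a'\log t+b_n\psi(\theta)-\gamma_Kn+o(\log t)\big)
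=t^{-I(a')-O(\eta)+o(1)}.
\]
On this event $V(t)\ge N$ unless $\sigma_K>t$, and the latter is negligible by
(\ref{eq:exit}). Let $\eta\to0$ and then $a'\to a$.\qed

\end{document}
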